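\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\CS}{\mathsf{CS}}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\evac}{\mathsf{evac}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\iv}[1]{\langle #1\rangle}
\newcommand{\ax}[1]{\textup{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Crystal skeletons: Gluing and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

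\begin{document}

\begin{abstract}
Brauner, Corteel, Daugherty and Schilling proposed three characterizations of crystal skeletons, by $GL_n$-axioms, $S_n$-axioms and local axioms. We treat all three by one short argument, which compares the restrictions of a graph to its first and last $n-1$ letters. The $S_n$-characterization is proved as stated. Small examples show that the other two are false as printed, and we prove corrected versions. In the local case, uniqueness reduces to Newman's lemma. It does not use Stembridge's theorem, and two of the six axioms are redundant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Schur function $s_\lambda$ is the character of the crystal $B(\lambda)$ of semistandard tableaux. Grouping these tableaux by their standardization gives Gessel's expansion of $s_\lambda$ into fundamental quasisymmetric functions~\cite{Gessel}. Maas-Gari\'epy~\cite{MG} contracted each group to a point, obtaining a directed graph on standard tableaux called the \emph{crystal skeleton} $\CS(\lambda)$. A criterion for recognizing these graphs is therefore a criterion for Schur positivity, in the tradition of Stembridge~\cite{Stembridge} for crystals and of Assaf~\cite{Assaf} and Roberts~\cite{Roberts} for dual equivalence graphs. See~\cite{ASM,BDMS} for recent related work.

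\subsection{Axioms for crystal skeletons}

The main theorem of Brauner, Corteel, Daugherty and Schilling~\cite{BCDS} asserts that each of three systems of axioms characterizes crystal skeletons. We prove it in the following form. All axioms are stated in \S\ref{ss.axioms}.

\begin{theorem}\label{thm.main}
For a connected labeled graph $G$ of degree $n$, the following are equivalent:
\begin{enumerate}
\item $G\cong\CS(\lambda)$ for some $\lambda\vdash n$;
\item $G$ satisfies the $GL_n$-axioms \ax{A0}--\ax{A5} and the additional axiom \ax{A6};
\item $G$ satisfies the $S_n$-axioms \ax{S0}--\ax{S6} for some $\lambda\vdash n$;
\item $G$ satisfies the local axioms \ax{L0}--\ax{L5}, with the corrected form of \ax{L3};
\item $G$ satisfies \ax{L0}--\ax{L3}.
\end{enumerate}
In each case $\lambda$ is the largest vertex label in dominance order.
\end{theorem}

This departs from~\cite{BCDS} in two places, because the printed statement is false in both.
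\begin{itemize}
\item A graph with eleven vertices satisfies \ax{A0}--\ax{A5} and is not a crystal skeleton (Example~\ref{ex.GL}). Axiom \ax{A6} supplies the property of top subcrystals that the induction in~\cite[\S5.4]{BCDS} takes for granted.
\item The printed commutation relations include assertions about edge types which fail in $\CS(2,2,2)$ and $\CS(3,2,2)$ (Example~\ref{ex.local}). We keep the squares, triangles, pentagons and octagons, and omit most assertions about their types. Our \ax{L3} is weaker than the printed one, so the uniqueness statement becomes stronger.
\end{itemize}

\subsection{Gluing two restrictions}

The only earlier argument we know is that of~\cite{BCDS}. It recovers $G$ from its restriction $G_{[1,n-1]}$ by lifting labels along paths. It then reduces the local axioms to the $GL_n$-axioms, using Stembridge's theorem and a layer-by-layer construction of the Lusztig involution which runs through the commutation relations several times.

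We use $G_{[1,n-1]}$ and $G_{[2,n]}$ together. By induction, each of them attaches a standard tableau of size $n$ to every vertex. These two tableaux agree up to rotating one domino, and a count of components excludes the rotation. This gives the following criterion, in the terminology of \S\ref{ss.graphs}.

\begin{theorem}[Consequence of Lemma~\ref{lem.sink} and Theorem~\ref{thm.glue}]
Let $G$ be connected and satisfy \ax{A0}--\ax{A2} and their duals. Suppose that the components of $G_{[1,n-1]}$ and $G_{[2,n]}$ are crystal skeletons. If $G$ has only one source and one sink, then $G$ is a crystal skeleton.
\end{theorem}

The commutation relations are then needed just once, to show that the sink is unique.

Several ingredients are borrowed. The results of Sections~\ref{s.CS} and~\ref{s.properties} are due to~\cite{BCDS}, apart from the correction above. We reprove them from the bracketing rule, and the cycle in Lemma~\ref{lem.edge} is theirs. Lemma~\ref{lem.chart} adapts Assaf's use of augmented tableaux~\cite[\S3]{Assaf}. Restrictions are compared through jeu de taquin in the work on dual equivalence in~\cite{BHRY,Roberts}. Lemma~\ref{lem.newman} uses Newman's argument~\cite{Newman} in the form given by Winkler and Buchberger~\cite{WB}; confluence plays a similar part in~\cite{Stembridge}.

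\subsection{Outline}

Section~\ref{s.background} fixes notation and lists the classical facts that we use. Sections~\ref{s.CS} and~\ref{s.properties} describe the edges of $\CS(\lambda)$ and the relations among them. Theorem~\ref{thm.main} is proved in Section~\ref{s.axioms}, and Section~\ref{s.examples} contains the counterexamples.

\section{Background: Tableaux, crystals, and labeled graphs}\label{s.background}

\subsection{Tableaux}

We use French notation and list rows from bottom to top, as in $124/35$. The reading word $\row(T)$ runs through the rows from top to bottom. A letter $k$ is a \emph{descent} of $T\in\SYT(\lambda)$ if $k+1$ precedes $k$ in $\row(T)$, that is, lies in a higher row. We identify a composition of $n$ with its set of partial sums in $[n-1]$.

For a standard tableau $T$ of size $n$, let $T^-$ be obtained by deleting $n$. Let $\Delta T$ be obtained by deleting $1$, performing a jeu de taquin slide, and subtracting $1$ from all entries. Evacuation is a shape-preserving involution which replaces each descent $k$ by $n-k$ and satisfies
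\begin{equation}\label{eq.evac}
(\evac\,T)^-=\evac(\Delta T);
\end{equation}
see~\cite[Chapter A1.2]{Stanley}. Thus the cell that $\Delta$ vacates in $T$ is the cell of $n$ in $\evac\,T$. In particular, every corner of $\lambda$ is vacated for some $T\in\SYT(\lambda)$.

A \emph{domino} of $\lambda$ is a pair of adjacent cells $(z,a)$ such that $a$ is a corner of $\lambda$ and $z$ is a corner of $\lambda-a$. To \emph{flip} it is to move $a$ from the right of $z$ to the top of $z$, or conversely.

\begin{lemma}\label{lem.flip}
Let $T\ne T'$ be standard tableaux of size $n\geqslant3$ with $T^-=T'^-$ and $\Delta T=\Delta T'$. Let $z$ be the cell that $\Delta$ vacates in $T^-$. Then $z$ and the cell of $n$ form a domino in $T$, and flipping it gives $T'$.
\end{lemma}

\begin{proof}
The slides in $T$ and $T^-$ agree until they reach $z$. If $n$ is adjacent to $z$, it slides into $z$, and otherwise it stays in place. So $T^-$ and $\Delta T$ determine $T$ unless $n$ occupies one of the two cells that follow $z$.
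\end{proof}

\subsection{Crystals}

The crystal $B(\lambda)_N$ consists of the semistandard tableaux of shape $\lambda$ with entries in $[N]$. In $\row(b)$, bracket letters $j+1$ with later letters $j$ as parentheses. The operator $f_j$ changes the last unbracketed $j$, if there is one, to $j+1$. It leaves the bracketed pairs unchanged, and its partial inverse is $e_j$. The standardization $\std(b)$ numbers equal letters from left to right. We use the following classical facts~\cite{BS,Lenart}.
\begin{enumerate}[(B1)]
\item $B(\lambda)_N$ is connected. The weight $\lambda$ occurs once and dominates all weights. Exactly one element is killed by every $f_j$, and its weight is $(\lambda_N,\dots,\lambda_1)$.
\item Evacuation on $B(\lambda)_N$ reverses weights, exchanges $f_j$ with $e_{N-j}$, and commutes with $\std$.
\item Each component of $B(\lambda)_N$ under $f_j,f_{j+1}$ is isomorphic to some $B(\nu)_3$, with the multiplicities of $j,j+1,j+2$ becoming those of $1,2,3$.
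\end{enumerate}
In terms of string lengths, the number of bracketed pairs is $\wt_j-\varphi_j=\wt_{j+1}-\varepsilon_j$. Hence the maps in (B2) and (B3) respect it.

\subsection{Labeled graphs}\label{ss.graphs}

A \emph{labeled graph of degree $n$} is a nonempty finite directed graph $G$ in which each vertex $v$ is labeled by a composition of $n$, viewed as a set of descents $D(v)\subseteq[n-1]$, and each edge by an interval
\[
\iv{k,m}:=[k-m,k+m]\subseteq[n],\qquad m\geqslant1.
\]
Isomorphisms preserve all labels, and connectivity ignores directions. The interval $\iv{k,m}\subseteq[n]$ is \emph{admissible} at $v$ if $D(v)\cap[k-m,k+m-1]=\{k\}$. Put $D'=(D(v)\setminus\{k\})\cup\{k-1\}$. An edge $v\to w$ with admissible label $\iv{k,m}$ has
\begin{itemize}
\item \emph{type I} (length-preserving) if $D(w)=D'$;
\item \emph{type II} (length-increasing) if $D(w)=D'\sqcup\{k+m\}$;
\item \emph{type III} (length-decreasing) if $D(w)\sqcup\{k-m-1\}=D'$.
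\end{itemize}
The label of $v$ dominates that of $w$ in types I and II, and does not in type III. A \emph{sink} is a vertex with no outgoing edge of type I or III. A \emph{source} is a vertex with no incoming edge of type I or II.

The \emph{Lusztig dual} $\LL G$ is obtained by reversing all edges and all compositions, and replacing $\iv{k,m}$ by $\iv{n+1-k,m}$. This exchanges types II and III, and sources and sinks. The \emph{dual} of a condition on $G$ is the same condition on $\LL G$.

The \emph{restriction} $G_{[a,b]}$ keeps all vertices, the descents in $[a,b-1]$ and the edges with label inside $[a,b]$, and shifts everything down by $a-1$. Note that $\LL(G_{[a,b]})=(\LL G)_{[n+1-b,n+1-a]}$. Finally, $G_\tp$ is the subgraph induced on the vertices whose labels have the fewest parts.

\section{Crystal skeletons}\label{s.CS}

\begin{definition}[\cite{MG,BCDS}]
For $\lambda\vdash n$, the graph $\CS(\lambda)$ has vertex set $\SYT(\lambda)$, labeled by descent sets. Each arrow $b\to f_jb$ of $B(\lambda)_n$ with $\std(b)\neq\std(f_jb)$ gives an edge $\std(b)\to\std(f_jb)$. Its label, the \emph{Dyck pattern interval}, is $\iv{k,m}$, where $k$ counts the entries $\leqslant j$ of $b$ and $m$ counts the bracketed pairs $(j+1,j)$. Edges with the same ends and label are identified.
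\end{definition}

By (B2), evacuation is an isomorphism $\LL\,\CS(\lambda)\cong\CS(\lambda)$.

\subsection{Edges}

A tableau $b$ with $\std(b)=T$ is given by cutting $[n]$ into consecutive, possibly empty blocks, each of which appears in increasing order in $\row(T)$. Suppose that the letters $j$ and $j+1$ of $b$ correspond to the blocks $[k-p+1,k]$ and $[k+1,k+q]$. We call their elements \emph{lower} and \emph{upper} letters.

Let $r_k(T)$ be the largest $m\geqslant0$ such that, in $\row(T)$, each of $[k-m+1,k]$ and $[k+1,k+m]$ appears in increasing order and $k+i$ precedes $k-m+i$ for $1\leqslant i\leqslant m$. Bracketing produces a largest matching of upper letters with later lower letters. If a matching of size $m$ exists, then the first $m$ upper letters can be matched in order with the last $m$ lower letters. So the number of bracketed pairs in $b$ is
\begin{equation}\label{eq.min}
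m=\min(p,q,r_k(T)),
\end{equation}
and $f_jb$ is defined exactly when $m<p$.

\begin{lemma}\label{lem.edge}
If $m<p$, then $\std(f_jb)$ arises from $T$ by a permutation of the letters in $\iv{k,m}$ which depends only on their order in $\row(T)$. It is the identity if and only if $m=0$.
\end{lemma}

\begin{proof}
Let $c$ be the lower letter changed by $f_j$. No pair encloses $c$; say $m_1$ pairs lie to its left and $m_2$ to its right. All upper letters on its left and all lower letters on its right are bracketed. Hence $c=k-m_2$, and the new standardization replaces $c$ by $k+m_1$ and lowers $c+1,\dots,k+m_1$ by one.

Now keep only the letters of $\iv{k,m}$. To the left of $c$ there remain the $m_1$ upper letters and the last $m_1$ lower letters. To its right there remain the $m_2$ lower letters and the first $m_2$ upper letters. Each side is still completely bracketed. So $c$ is the only unbracketed letter of this subword, which therefore determines $m_1$ and $m_2$.
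\end{proof}

For $m=1$ the edges act on three consecutive letters by
\begin{equation}\label{eq.DE}
132\longrightarrow231,\qquad 312\longrightarrow213.
\end{equation}
These are exactly the elementary dual equivalences. This recovers the theorem of~\cite{BCDS}, conjectured in~\cite{MG}, that $\CS(\lambda)$ contains the dual equivalence graph.

\subsection{Descent compositions}

\begin{proposition}\label{prop.edges}
Every edge of $\CS(\lambda)$ has an admissible label and has type I, II or III. Suppose that the descent $k$ of $T$ separates parts $p$ and $q$ of its label, and let $r=r_k(T)$, so that $1\leqslant r\leqslant\min(p,q)$.
\begin{enumerate}
\item The edges out of $T$ with center $k$ are $\iv{k,m}$ for $1\leqslant m\leqslant\min(r,p-1)$, once each. Such an edge has type II if and only if $m<r$.
\item The edges into $T$ with center $k+1$ are $\iv{k+1,m}$ for $1\leqslant m\leqslant\min(r,q-1)$, once each. Such an edge has type III if and only if $m<r$.
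\end{enumerate}
\end{proposition}

\begin{proof}
Admissibility and the list in (1) follow from~\eqref{eq.min} and Lemma~\ref{lem.edge}; the edge $\iv{k,m}$ is realized by blocks of sizes $m+1$ and $m$. Let $T'$ be its head and $c$ the changed letter. The $m$ pairs survive, so $k-1$ is the only descent of $T'$ in $[k-m,k+m-1]$. The only other descents that can change are $k+m$ and $k-m-1$.

In $\row(T')$, the letter $k+m$ occupies the later of the old positions of $k+m$ and $c$. So the descent $k+m$ is never lost, and it is created exactly when $k+m,\ k+m+1,\ c$ appear in this order in $\row(T)$. In that case $c=k$, and $(k+m+1,k)$ extends the matching, so $r>m$. Conversely, if $r>m$, then $k+1,\dots,k+m$ can be matched with $k-m,\dots,k-1$, and $k+m,\ k+m+1,\ k$ appear in this order. Thus $c=k$ and the descent is created.

The letter $k-m$ moves only if $c=k-m$, and then it moves to the right. So the descent $k-m-1$ is never created, and it can be lost only when $c\ne k$. This proves the assertions on types. Part (2) follows from (1) by evacuation.
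\end{proof}

\section{Properties of the crystal skeleton}\label{s.properties}

\subsection{Branching and the top subcrystal}

\begin{proposition}\label{prop.basic}
Let $\lambda\vdash n$ have $s$ parts.
\begin{enumerate}
\item $\CS(\lambda)$ is connected. The label $\lambda$ occurs once and dominates all labels. Every isomorphism $\CS(\lambda)\to\CS(\mu)$ is an identity map.
\item The maps $T\mapsto T^-$ and $T\mapsto\Delta T$ are isomorphisms from $\CS(\lambda)_{[1,n-1]}$ and $\CS(\lambda)_{[2,n]}$ onto $\bigsqcup_a\CS(\lambda-a)$, where $a$ runs over the corners of $\lambda$.
\item Standardization identifies $B(\lambda)_s$ with $\CS(\lambda)_\tp$. Weights become labels, and $f_j$ becomes the edge of type I centered at the $j$-th descent.
\item $\CS(\lambda)$ has a unique sink $E_\lambda$, and its label is $\rev(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A tableau $T$ whose label has $\ell$ parts is the standardization of a unique $b_T\in B(\lambda)_\ell$ with that label as weight. In particular $\ell\geqslant s$.

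(1) The first assertions follow from (B1). An isomorphism must then fix the vertex labeled $\lambda$. It fixes all vertices, since an edge is determined by its label and either end.

(2) The existence and the effect of an edge $I$ depend only on the order of the letters of $I$. This proves the claim for $T^-$, and~\eqref{eq.evac} transfers it to $\Delta$.

(3) Each $b\in B(\lambda)_s$ has first column $1,\dots,s$, so it has a bracketed pair for every $j$. Hence $\std(b)$ has label $\wt(b)$, and each arrow gives an edge of type I. Conversely, an edge of type I has $m=r_k$, so it comes from an arrow out of $b_T$.

(4) By Proposition~\ref{prop.edges}, $T$ is a sink exactly when $r=p$ at every descent, that is, when every $f_j$ kills $b_T$. Since $\wt(b_T)$ has no zero part, (B1) forces $\ell=s$ and determines $b_T$.
\end{proof}

\subsection{Fans and commutation relations}

Write $v\cdot I$ for the head of the edge labeled $I$ out of $v$. Set $v\cdot IJ=(v\cdot I)\cdot J$ and $v\cdot\iv{k,0}=v$. An equation in this notation asserts in particular that its edges exist.

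\begin{proposition}\label{prop.fan}
Suppose that $\iv{k,m}$ is an edge of type II out of $v$ in $\CS(\lambda)$. Then for $1\leqslant j\leqslant m$ there is an edge $\iv{k,j}$ of type II out of $v$, and
\[
v\cdot\iv{k,j}\iv{k+j,1}=v\cdot\iv{k,j-1}.
\]
\end{proposition}

\begin{proof}
We have $j<r_k(v)$, which gives the first claim. By the proof of Proposition~\ref{prop.edges}, the letters $k+j,\ k+j+1,\ k$ appear in this order, and the edge $\iv{k,j}$ replaces $k$ by $k+j$ and lowers $k+1,\dots,k+j$. The three letters become $k+j-1,\ k+j+1,\ k+j$. By~\eqref{eq.DE}, the edge $\iv{k+j,1}$ exchanges $k+j-1$ and $k+j$, which yields $v\cdot\iv{k,j-1}$.
\end{proof}

The labels force the edge $\iv{k+j,1}$ to have type I for $j>1$ and type III for $j=1$.

\begin{theorem}\label{thm.comm}
Let $I=\iv{k,m}$ and $J=\iv{l,h}$ be edges out of a vertex $v$ of $\CS(\lambda)$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
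\item If $I\cap J=\emptyset$, then $v\cdot IJ=v\cdot JI$.
\item If $I\cap J\ne\emptyset$, $k<l$, and $I$ is not of type II, then $v\cdot IJ=v\cdot JI$ or
\begin{equation}\label{eq.oct}
v\cdot\iv{k,m}\iv{l,h}\iv{l-1,h}\iv{k-1,m-1}
=v\cdot\iv{l,h}\iv{k,m-1}\iv{k-1,m-1}\iv{l-1,h+1}.
\end{equation}
\item In the situation of \textup{(C2)}, if $J$ is not of type II and $\iv{l,h+1}$ is an edge out of $v\cdot I$, then $v\cdot I\iv{l,h+1}=v\cdot J\iv{k,m-1}$.
\item If $J=\iv{k,m-1}$, then $J$ has type II, and~\eqref{eq.oct} holds with $(l,h)$ replaced by $(k+m,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(C1) is immediate from Lemma~\ref{lem.edge}. For the others we choose three consecutive blocks and compute in $B(\nu)_3$, using (B3). Let $t=\nu_3$, and write $(p,a,d,c)$ for the tableau $1^p2^a3^e/2^d3^c/3^t$ of shape $\nu$. It has $d$ pairs $(2,1)$ and $t+\min(a,c)$ pairs $(3,2)$, and
\[
f_1(p,a,d,c)=(p-1,a+1,d,c)\ \text{ if }p>d,\qquad
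f_2(p,a,d,c)=\begin{cases}(p,a-1,d,c)&\text{if }c<a,\\(p,a,d-1,c+1)&\text{if }c\geqslant a,\ d>t.\end{cases}
\]

For (C2), admissibility shows that $k$ and $l$ are consecutive descents and that $h<l-k$. Take the blocks $[k-m,k]$, $[k+1,l]$, $[l+1,l+h]$. Since $r_k=m$, they give $b=(m+1,a,m,c)$ with $a+m=l-k$. All $h$ letters $3$ are bracketed, so $c\leqslant a$ and $h=t+c$. If $c<a$, then $f_1f_2b=f_2f_1b$ and the numbers of pairs do not change, which gives $v\cdot IJ=v\cdot JI$. If $c=a$, then $t<m$, and
\begin{align*}
b&\xrightarrow{1}(m,a+1,m,a)\xrightarrow{2}(m,a,m,a)\xrightarrow{2}(m,a,m-1,a+1)\xrightarrow{1}b',\\
b&\xrightarrow{2}(m+1,a,m-1,a+1)\xrightarrow{1}(m,a+1,m-1,a+1)\xrightarrow{1}(m-1,a+2,m-1,a+1)\xrightarrow{2}b',
\end{align*}
where $b'=(m-1,a+1,m-1,a+1)$. Counting pairs at each step gives the labels in~\eqref{eq.oct}.

For (C4), the edge $J$ has type II because $m-1<r_k$. The relation is the last computation with $a=c=t=0$, for the blocks $[k-m,k]$, $[k+1,k+m]$, $\emptyset$.

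For (C3), $l+h$ is not a descent of $v\cdot I$, and hence not of $v$. So we may enlarge the third block in (C2) to $[l+1,l+h+1]$. The hypotheses say that $t+\min(a,c)=h$ and $t+\min(a+1,c)=h+1$. Thus $c=a+1$ and again $t<m$. Both $f_2f_1b$ and $f_1f_2b$ equal $(m,a+1,m-1,a+2)$, with the stated labels.
\end{proof}

\section{Axiomatic characterization of the crystal skeleton}\label{s.axioms}

\subsection{The axioms}\label{ss.axioms}

Let $G$ be a connected labeled graph of degree $n$. Apart from \ax{A6} and the change to \ax{L3}, the following are the axioms of~\cite[\S5]{BCDS} in our notation. We write $f_j$ for an edge of type I centered at the $j$-th descent of its tail.

\begin{axiom}[$GL_n$-axioms]\leavevmode
\begin{itemize}
\item[\ax{A0}.] The label of each edge is admissible at its tail.
\item[\ax{A1}.] Let $I$ be admissible at $v$. If an edge of type I or II with label contained in $I$ enters $v$, then no edge labeled $I$ leaves $v$. Otherwise exactly one does.
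\item[\ax{A2}.] Each edge has type I, II or III.
\item[\ax{A3}.] The statement of Proposition~\ref{prop.fan} holds in $G$.
\item[\ax{A4}.] $\LL G\cong G$ and $\LL(G_{[1,n-1]})\cong G_{[1,n-1]}$.
\item[\ax{A5}.] $G_\tp$, with its labels as weights and its edges $f_j$, is isomorphic to $B(\lambda)_s$ for some $\lambda$ with $s$ parts.
\item[\ax{A6}.] For $2\leqslant b\leqslant n$, each component $H$ of $G_{[1,b]}$ satisfies \ax{A5}, and $H_\tp$ meets every component of $H_{[1,b-1]}$.
\end{itemize}
\end{axiom}

\begin{axiom}[$S_n$-axioms for $\lambda\vdash n$ with $s$ parts]
Axioms \ax{S0}--\ax{S3} are \ax{A0}--\ax{A3}.
\begin{itemize}
\item[\ax{S4}.] $\LL G\cong G$.
\item[\ax{S5}.] If $n>1$, then $G_{[1,n-1]}\cong\bigsqcup_aG_{\lambda-a}$, where $a$ runs over the corners of $\lambda$ and $G_{\lambda-a}$ satisfies these axioms for $\lambda-a$.
\item[\ax{S6}.] Exactly one vertex $u$ has label $\lambda$, and $\lambda$ dominates all labels. If $a$ is a corner in row $i$, then $f_{s-1}\cdots f_iu$ is the vertex labeled $\lambda-a$ in $G_{\lambda-a}$. These paths connect the components of $G_{[1,n-1]}$.
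\end{itemize}
\end{axiom}

\begin{axiom}[Local axioms]
Axioms \ax{L0}--\ax{L2} are \ax{A0}--\ax{A2} together with their duals.
\begin{itemize}
\item[\ax{L3}.] Both $G$ and $\LL G$ satisfy \ax{A3} and (C1)--(C4).
\item[\ax{L4}.] An edge $\iv{k,m}$ of $G_\tp$ is followed by edges $\iv{k-1,m},\iv{k-2,m},\dots$ of type I for as long as these labels are admissible, and dually.
\item[\ax{L5}.] If $\lambda$ is a maximal label in dominance order, then every source has label $\lambda$ and every sink has label $\rev(\lambda)$.
\end{itemize}
\end{axiom}

\begin{remark}
Relations (C1)--(C4) come from Cases 1, 2(b), 2(a) and 3(b) of~\cite[\S4.8]{BCDS}, in this order. The pentagon and triangle of Case~2 are the instances $m=1$. Axiom \ax{A3} amounts to Case~3(a) together with the two-cycles in their \ax{L3}(c). We read Case~2 as applying to each edge $J'\supseteq J$ out of $v\cdot I$, as is done in~\cite[\S5.7]{BCDS} when the axioms are restricted to $[1,n-1]$. Their \ax{L3} then implies ours.

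Dual axioms are obtained by applying $\LL$, as in~\cite[\S5.3]{BCDS}. The inequality $\gamma<_D\beta$ printed there in the dual of \ax{A1} should accordingly read $\rev(\gamma)>_D\rev(\beta)$.
\end{remark}

\begin{proposition}\label{prop.exist}
$\CS(\lambda)$ satisfies all three systems of axioms.
\end{proposition}

\begin{proof}
Proposition~\ref{prop.edges} gives \ax{A0} and \ax{A2}. For \ax{A1}, let $\iv{k,m}$ be admissible, so that $m\leqslant\min(p-1,q)$. An incoming edge with label inside it has the form $\iv{k+1,m'}$ with $m'<m$. One of type I or II exists exactly when $r<m$, and the outgoing edge exists exactly when $m\leqslant r$. Proposition~\ref{prop.fan} and Theorem~\ref{thm.comm} give \ax{A3} and (C1)--(C4), and evacuation gives all duals.

Evacuation and Proposition~\ref{prop.basic} give \ax{A4}, \ax{A5}, \ax{S4}, \ax{L5} and, inductively, \ax{S5}. Axiom \ax{L4} describes an $f_j$-string of $B(\lambda)_s$, along which the number of pairs is constant. Finally, let $a$ be a corner in row $i$. On the highest weight tableau, $f_{s-1}\cdots f_i$ changes the entry in $a$ to $s$. This gives a vertex of $\CS(\lambda)_\tp$ with $n$ in $a$, whose restriction has label $\lambda-a$. With Proposition~\ref{prop.basic}, this proves \ax{S6} and \ax{A6}.
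\end{proof}

\subsection{Branching properties}

\begin{lemma}\label{lem.restrict}
Axioms \ax{A0}--\ax{A2} pass from $G$ to every restriction $G_{[a,b]}$. So do \ax{L0}--\ax{L3}.
\end{lemma}

\begin{proof}
Restriction changes the type of an edge in only two cases: type II with right endpoint $b$, and type III with left endpoint $a$. Both become type I. This gives \ax{A0} and \ax{A2}. In \ax{A1}, an incoming label inside $I=\iv{k,m}$ has center $k+1$, so it begins after $I$ does. Hence restriction does not affect whether it has type III.

A fan lies in $[k-m,k+m+1]$, which is inside $[a,b]$ if $\iv{k,m}$ has type II in $G_{[a,b]}$. In each of (C1)--(C4), all labels lie in the smallest interval containing those in the hypothesis, and each edge whose type is mentioned ends before that interval does. The duals follow by applying this to $\LL G$.
\end{proof}

Call a connected graph $G$ a \emph{preskeleton} if it satisfies \ax{A0}--\ax{A2} and their duals, and (for $n>1$) all components of $G_{[1,n-1]}$ and $G_{[2,n]}$ are isomorphic to crystal skeletons. Then $\LL G$ is a preskeleton too.

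Every preskeleton with $n\leqslant3$ is a crystal skeleton. Indeed, the only possible edges go from label $(2,1)$ to label $(1,2)$, and by \ax{A1} and its dual each vertex with one of these labels lies on exactly one edge. Until the end of \S\ref{ss.unique}, let $G$ be a preskeleton with $n\geqslant4$.

A \emph{chart} of a labeled graph $H$ of degree $d$ is a label-preserving map from its vertices to standard tableaux of size $d$ which carries each component of $H_{[1,d-1]}$ isomorphically onto a component of some $\CS(\kappa)_{[1,d-1]}$. The shape $\kappa$ may depend on the component.

\begin{lemma}\label{lem.chart}
A labeled graph has at most one chart, and $G$ has one.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop.basic}(1), a component of $H_{[1,d-1]}$ can be identified with a skeleton $\CS(\mu)$ in at most one way. On this component, a chart adds the letter $d$ in a fixed addable cell $a$ of $\mu$. Then $d-1$ is a descent exactly when it lies in a corner of $\mu$ lower than $a$. Different addable cells have different sets of lower corners, so the labels determine $a$.

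For existence, identify a component of $G_{[1,n-1]}$ with $\CS(\mu)$, and mark the vertices that have the descent $n-1$ in $G$. By \ax{A2}, the head of an edge in this component is marked whenever its tail is, and the converse holds for edges inside $[1,n-2]$. By Proposition~\ref{prop.basic}(2), the marking therefore depends only on the corner containing $n-1$. It remains to show that if a corner $z'$ is marked, then so is any lower corner $z$.

Put $n-1$ in $z'$ and $n-2$ in $z$. Put $n-3$ in the last free cell of the row just below $z'$, which is a corner of $\mu-z-z'$, and complete this to a standard tableau. The three letters form the pattern $312$. By~\eqref{eq.DE}, an edge leads from this tableau to one with $n-1$ in $z$.
\end{proof}

Let $x$ be the chart of $G$, let $x'$ be the chart of $\LL G$, and put $y=\evac\circ x'$. Thus $y$ preserves the labels of $G$ and carries each component of $G_{[2,n]}$ isomorphically onto a component of some $\CS(\kappa)_{[2,n]}$.

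\begin{lemma}\label{lem.compare}
For every vertex $v$ we have $\Delta x(v)=\Delta y(v)$ and $x(v)^-=y(v)^-$.
\end{lemma}

\begin{proof}
Both $x$ and $y$ carry each component of $G_{[2,n-1]}$ isomorphically onto a component of some $\CS(\kappa)_{[2,n-1]}$. By Proposition~\ref{prop.basic}(2), both $\Delta x$ and $\Delta y$ are charts of $G_{[2,n]}$, so they are equal. By~\eqref{eq.evac}, the second equation is the first one for $\LL G$.
\end{proof}

\subsection{Uniqueness}\label{ss.unique}

Let $\sigma(G)$ be the number of vertices $v$ such that $x(v)$ is one of the tableaux $E_\kappa$.

\begin{lemma}\label{lem.sink}
If $x(v)=E_\kappa$, then $v$ is a sink of $G$.
\end{lemma}

\begin{proof}
The edges out of $v$ inside $[1,n-1]$ correspond to edges out of $E_\kappa$, so they have type II. An edge $\iv{n-m,m}$ would require the label of $v$ to end in two parts $p,m$ with $p>m$. But this label is $\rev(\kappa)$, which is weakly increasing.
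\end{proof}

\begin{theorem}\label{thm.glue}
If $\sigma(G)\leqslant1$ and $\sigma(\LL G)\leqslant1$, then $G$ is isomorphic to a crystal skeleton.
\end{theorem}

\begin{proof}
For $\kappa\vdash n$ and a corner $a$ of $\kappa$, let $c(\kappa,a)$ count the components of $G_{[1,n-1]}$ that $x$ sends to the tableaux of shape $\kappa$ with $n$ in $a$. Define $c'(\kappa,a)$ in the same way for $\LL G$. If $T\in\SYT(\kappa)$ has $n$ in $a$ and $\Delta$ vacates $b$ in $T$, then
\[
|x^{-1}(T)|=c(\kappa,a),\qquad |y^{-1}(T)|=c'(\kappa,b).
\]
Given distinct corners $a,b$, choose $T$ with $n$ in $a$ such that $\Delta$ vacates $b$ in $T^-$. The cells $a,b$ are not adjacent, so $x^{-1}(T)=y^{-1}(T)$ by Lemmas~\ref{lem.flip} and~\ref{lem.compare}. Hence
\begin{equation}\label{eq.count}
c(\kappa,a)=c'(\kappa,b)\qquad\text{for }a\ne b.
\end{equation}
It follows that $g(\kappa)=c(\kappa,a)+c'(\kappa,a)$ does not depend on $a$. Taking for $a$ the cell of $n$ in $E_\kappa$ gives
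\[
\sum_\kappa g(\kappa)=\sigma(G)+\sigma(\LL G)\leqslant2.
\]

\smallskip
\noindent\emph{Step 1. Some $\lambda$ has $g(\lambda)=2$.}
Suppose not. Then the set $K$ of shapes with $g(\kappa)>0$ has one or two elements, and $c(\kappa,a)\ne c'(\kappa,a)$ for all corners $a$ of all $\kappa\in K$. Each $\kappa\in K$ has the following two properties.
\begin{itemize}
\item It has at most two corners. Three corners $a,b,d$ would give $c(\kappa,a)=c'(\kappa,b)=c(\kappa,d)=c'(\kappa,a)$.
\item Flipping any domino $(z,a)$ of $\kappa$ gives another element of $K$. To see this, choose $T$ with $n$ in $a$ such that $\Delta$ vacates $z$ in $T^-$. Then $\Delta$ vacates $a$ in $T$, so $x^{-1}(T)\ne y^{-1}(T)$, and Lemmas~\ref{lem.flip} and~\ref{lem.compare} apply.
\end{itemize}
Let $\kappa$ and $\kappa'$ be the lexicographically largest and smallest elements of $K$. Flipping a vertical domino increases a shape, so $\kappa$ has no vertical domino. Thus its rows have distinct lengths, and there are at most two of them. Likewise $\kappa'$ has at most two columns, of distinct lengths. As $n\geqslant4$, the shape $\kappa$ has a horizontal domino, whose flip must be $\kappa'$. So $\kappa_1\leqslant3$, and $\kappa$ is $(3,1)$ or $(3,2)$. Then $\kappa'$ is $(2,2)$ or $(3,1,1)$, a contradiction.

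\smallskip
\noindent\emph{Step 2. $G\cong\CS(\lambda)$.}
By Step~1, no other shape occurs. The hypothesis gives $c(\lambda,a)=c'(\lambda,a)=1$ for the cell $a$ of $n$ in $E_\lambda$, and~\eqref{eq.count} extends this to all corners. So $x$ and $y$ are bijections onto $\SYT(\lambda)$, and $x(v)^-=y(v)^-$ forces $x=y$. This bijection preserves vertex labels and matches all edges inside $[1,n-1]$ or $[2,n]$.

Only the label $[1,n]$ remains, with $n=2m+1$. Such an edge goes from label $(m+1,m)$ to label $(m,m+1)$. The edges entering a vertex labeled $(m+1,m)$ have already been matched, so by \ax{A1} the edge $[1,n]$ leaves it in $G$ exactly when it does in $\CS(\lambda)$. The heads agree, because a standard tableau with one descent is determined by its shape and that descent.
\end{proof}

\subsection{$GL_n$-axioms}

\begin{proposition}\label{prop.GL}
A connected graph $G$ satisfying \ax{A0}--\ax{A6} is isomorphic to a crystal skeleton.
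\end{proposition}

\begin{proof}
By \ax{A4} we have $G_{[2,n]}\cong(\LL G)_{[2,n]}=\LL(G_{[1,n-1]})\cong G_{[1,n-1]}$. Restricting this isomorphism shows that $G_{[a,b]}$ depends only on $b-a$, up to isomorphism. Hence $\LL(G_{[1,b]})\cong G_{[n+1-b,n]}\cong G_{[1,b]}$.

We show by induction on $b$ that each component $H$ of $G_{[1,b]}$ is a skeleton. Since $\LL H$ is isomorphic to such a component too, $H$ is a preskeleton by Lemma~\ref{lem.restrict} and induction. By Theorem~\ref{thm.glue} it suffices to prove $\sigma(H)\leqslant1$ for all $H$ when $b\geqslant4$.

Suppose that $x(v)=E_\kappa$. By \ax{A6}, the component of $v$ in $H_{[1,b-1]}$ meets $H_\tp$. No label in $\CS(\kappa)$ is shorter than that of $E_\kappa$, so $v$ itself lies in $H_\tp$. By Lemma~\ref{lem.sink}, $v$ is the unique element of this crystal killed by every $f_j$.
\end{proof}

\subsection{$S_n$-axioms}

\begin{proposition}\label{prop.Sn}
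A connected graph $G$ satisfying \ax{S0}--\ax{S6} for $\lambda$ is isomorphic to $\CS(\lambda)$.
\end{proposition}

\begin{proof}
By \ax{S4}, \ax{S5} and induction, $G$ is a preskeleton with $|\SYT(\lambda)|$ vertices. Once we know that it is a skeleton, \ax{S6} identifies its shape, so let $n\geqslant4$. Axiom \ax{S4} gives $c=c'$. By~\eqref{eq.count}, $c(\kappa,a)$ is independent of $a$, so the image of $x$ is a union of sets $\SYT(\kappa)$.

Let $u$ have label $\lambda$, and let $\kappa$ be the shape of $x(u)$. Then $\kappa$ dominates $\lambda$ and is a label of $G$, so $\kappa=\lambda$ by \ax{S6}. Counting vertices shows that $x$ is a bijection onto $\SYT(\lambda)$. Thus $\sigma(G)=\sigma(\LL G)=1$, and Theorem~\ref{thm.glue} applies.
\end{proof}

\subsection{Local axioms}

\begin{lemma}\label{lem.newman}
A preskeleton $G$ satisfying \ax{A3} and \textup{(C1)--(C4)} has exactly one sink.
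\end{lemma}

\begin{proof}
Give each vertex the \emph{height} $\sum_{d\in D(v)}2^d$. Edges of types I and III decrease the height, and we call them \emph{descending}. By \ax{A3}, the two ends of any edge are joined by a descending path in one direction or the other.

We claim that the heads of two descending edges out of $v$ are joined by an undirected walk through vertices lower than $v$. Granting this, we show by induction on height that descending paths from $v$ lead to exactly one sink. Indeed, adjacent vertices lower than $v$ lead to the same sink, so by the claim all descending edges out of $v$ do. It follows that any two adjacent vertices lead to the same sink, and the lemma holds because $G$ is connected.

To prove the claim, let the edges be $I=\iv{k,m}$ and $J=\iv{l,h}$. If $k=l$ and $h<m$, then $\iv{k,h+1}$ is an edge by \ax{A1}, and (C4) makes $J$ of type II. So we may assume $k<l$. Admissibility gives $k+m\leqslant l$ and $k<l-h$. Put
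\[
\tau(u)=D(u)\cap[l,n],\qquad \tau_0=\tau(v\cdot J)=\tau(v)\setminus\{l\}.
\]
Every vertex with $\tau=\tau_0$ is lower than $v$, and an edge whose label ends before $l$ does not change $\tau$. The vertex $w=v\cdot I$ is lower than $v$ and has $\tau(w)=\tau(v)$.

If $v\cdot IJ=v\cdot JI$, then $I$ is admissible at $v\cdot J$, which has the descent $l-1$. So $I$ ends before $l$, and the square gives the walk. Otherwise, by (C1) and (C2), $I$ meets $J$ and~\eqref{eq.oct} holds. There are two cases.

\emph{The edge $J$ out of $w$ has type II.} Since $w$ has no descent in $[k,l-1]$, the interval $\iv{l,h+1}\subseteq[2,n]$ is admissible at $w$. It labels an edge out of $w$, by Proposition~\ref{prop.edges}(1) applied in $G_{[2,n]}$. Now (C3) gives the walk, because $\iv{k,m-1}$ ends before $l$.

\emph{The edge $J$ out of $w$ is descending.} Then $\tau(w\cdot J)=\tau_0$, and the three intermediate vertices on the right side of~\eqref{eq.oct} have $\tau=\tau_0$ as well. There remain $w\cdot J\iv{l-1,h}$ and the final vertex, which have the same $\tau$. By \ax{A2}, for the former it is $\tau_0$ or $\tau_0\sqcup\{l+h-1\}$, and for the latter it is $\tau_0$ or $\tau_0\sqcup\{l+h\}$. So it is $\tau_0$, and~\eqref{eq.oct} gives the walk.
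\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.exist}, (1) implies the other conditions. Propositions~\ref{prop.GL} and~\ref{prop.Sn} show that (2) and (3) imply (1), and (4) contains (5). Suppose that $G$ satisfies (5). By Lemma~\ref{lem.restrict} and induction on $n$, it is a preskeleton, and we may assume $n\geqslant4$. By Lemma~\ref{lem.newman}, each of $G$ and $\LL G$ has one sink. Lemma~\ref{lem.sink} and Theorem~\ref{thm.glue} now give (1). The last assertion of the theorem is Proposition~\ref{prop.basic}(1).
\end{proof}

\section{Counterexamples to the uncorrected axioms}\label{s.examples}

\begin{example}\label{ex.GL}
Name the vertices of $\CS(3,2)\sqcup\CS(3,1,1)$ by their labels, with primes in the second graph. The edges are
\begin{gather*}
32\xrightarrow{[1,5]}23,\qquad
32\xrightarrow{[2,4]}221\xrightarrow{[3,5]}32,\qquad
23\xrightarrow{[1,3]}122\xrightarrow{[2,4]}23,\\
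311'\xrightarrow{[2,4]}221'\xrightarrow{[3,5]}212'\xrightarrow{[1,3]}122'\xrightarrow{[2,4]}113',\\
221\xrightarrow{[1,3]}131\xrightarrow{[3,5]}122,\qquad
221'\xrightarrow{[1,3]}131'\xrightarrow{[3,5]}122'.
\end{gather*}
Form $G$ by exchanging the heads of the two edges labeled $[3,5]$ in the last line.

Every vertex sees the same edge labels and neighboring labels as before, so \ax{A0}--\ax{A2} hold. The only fans are the two $2$-cycles, which are untouched, so \ax{A3} holds. The graph $G_{[1,4]}$ is unchanged, and evacuation followed by the exchange of $131$ and $131'$ is an isomorphism $\LL G\cong G$. This gives \ax{A4}. Finally $G_\tp$ is the edge $32\to23$, which is $B(3,2)_2$, so \ax{A5} holds.

However, $G$ is connected with eleven vertices, while a crystal skeleton of degree $5$ has at most six. The two primed components of $G_{[1,4]}$ miss $G_\tp$. Such components are not considered in the proof of the branching theorem in~\cite[\S5.4]{BCDS}.
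\end{example}

\begin{example}\label{ex.local}
In $\CS(2,2,2)$, take $v=12/35/46$, $I=[1,3]$ and $J=[4,6]$. Then
\[
v\cdot I=13/25/46,\qquad v\cdot J=12/34/56,\qquad v\cdot IJ=13/24/56.
\]
The edge $I$ has type I at $v$ and type II at $v\cdot J$. No edge label of this skeleton has five elements, so Case~1(a) of~\cite[\S4.8]{BCDS} would require the two types to agree.

In $\CS(3,2,2)$, take $v=123/45/67$, $I=[1,5]$ and $J=[4,6]$. Here $I$ has type I and $J$ has type II, and $I$ is not admissible at $v\cdot J=123/46/57$. This leaves only Cases~2(a)(i) and~2(b)(i) of~\cite[\S4.8]{BCDS}, and both require $J$ to have type I.
\end{example}

\end{document}
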